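# One-Way Friction on Vortices in a Superfluid with Higher-Order Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shock waves in a spin-orbit-coupled Bose-Einstein condensate behave differently in the two directions along the Raman beams. Simulations have traced this to the destruction of vortex rings on one side of the cloud, but the mechanism has remained open. Here we derive such a mechanism from the two-component Gross-Pitaevskii equations. A vortex carried along the beams faster than a threshold set by the detuning emits rotons, and so feels a friction at zero temperature. Below the threshold we prove that no emission channel exists at any Raman coupling. Above it we obtain the friction to leading order in the coupling. We prove that it is strictly positive for the exact vortex profile, at every density and throughout an explicit velocity window. For thin cores we find it in closed form. The force has a fixed direction, so it collapses rings of one orientation and expands those of the other. Only one of the two shocks can switch it on, and no modulational instability is needed. The estimated onset is consistent with the reported experiment.

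---

Quantized vortices allow a superfluid to imitate a viscous fluid. They take up energy and momentum from large-scale flows such as shock waves, so any process that removes them changes the macroscopic dynamics. In liquid helium one such process is mutual friction, which requires thermal excitations [1]. At zero temperature, a vortex in an ordinary Bose-Einstein condensate (BEC) rides along with a uniform flow of any speed and feels no friction.

Raman-induced spin-orbit coupling (SOC) breaks the Galilean invariance behind this fact. Mossman, Delikatny, Forbes and Engels [2] launched two counter-propagating shocks in a SOC BEC and found that the right-moving one is much more stable. In their simulations, rings overtaken by this shock often collapse or expand out of the cloud, while rings on the left tend to survive. They suggested a modulational instability in the region of negative effective mass as the cause, and left the microscopic mechanism as an open problem.

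Several ingredients of an answer are known. The SOC spectrum has a roton [3], and flows have direction-dependent Landau critical velocities [4–6]. The drag on imposed impurities and obstacles has been computed [7–9]. Vortices in SOC BECs have been studied variationally and numerically [10–12], including vortex pairs that shed waves under Rashba coupling [13]. In dipolar gases the roton limits the speed of vortex pairs [14]. A Landau criterion, however, only says when emission is allowed. It gives no rate, and the emission amplitude of a nonlinear structure can vanish, as it does for embedded solitons [15]. To our knowledge, the friction on a free vortex in a Raman-coupled BEC has not been derived.

In this work, we compute this friction, prove that it does not vanish, and obtain the resulting motion of vortex rings. This gives the vortex asymmetry of Ref. [2] a mechanism, a threshold and a rate.

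## I. Results

### A. Theoretical Setup

We use the model of Ref. [2] with equal scattering lengths, which holds to 0.5% in $^{87}$Rb, and set $\hbar=m=1$. The Raman momentum transfer is $Q=2k_R$, the recoil energy is $E_R=Q^2/8$, and the recoil velocity is $v_R=Q/2$. The fields are normalized to the background density $n_0$, and we write $G=gn_0$, $\xi=(2G)^{-1/2}$ and $w=\Omega/2$. Then

$$
\begin{aligned}
i\partial_t\psi_\uparrow&=\left[-\tfrac12\nabla^2+G(n-1)\right]\psi_\uparrow+w\,e^{iQx}\psi_\downarrow,\\
i\partial_t\psi_\downarrow&=\left[-\tfrac12\nabla^2+G(n-1)+\delta\right]\psi_\downarrow+w\,e^{-iQx}\psi_\uparrow,
\end{aligned}\tag{1}
$$

where $n=|\psi_\uparrow|^2+|\psi_\downarrow|^2$. The minority state $\downarrow$ lies an energy $\delta>0$ above the majority state, and "right" means $+x$.

Let the fluid flow along $x$ with velocity $u$. In its rest frame Eq. (1) keeps its form, with the Doppler-shifted detuning $\delta-Qu$. We define

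$$
u_*=\frac{\delta}{Q},\qquad \epsilon=Q(u-u_*)=\frac{\kappa^2}{2}. \tag{2}
$$

For $u>u_*$, a spin flip releases the energy $\epsilon$, enough for a $\downarrow$ atom with wave number $\kappa$. These atoms are the rotons of the weakly coupled system. We consider the window $0<\kappa<Q$. A uniform fluid cannot emit them there, because the beams supply the wrong momentum. A vortex can absorb the difference.

The vortex line is perpendicular to $x$, as is every element of a ring coaxial with the beams. Without coupling it is $\psi_\uparrow=U=f(r)e^{i\theta}$, where

$$
f''+\frac{f'}{r}-\frac{f}{r^2}+\frac{1-f^2}{\xi^2}f=0,\qquad f(0)=0,\quad f(\infty)=1. \tag{3}
$$

A minority atom then moves under $h=-\frac12\nabla^2+G(f^2-1)$. Its regular radial waves obey

$$
R_\ell''+\frac{R_\ell'}{r}+\left[\kappa^2+\frac{1-f^2}{\xi^2}-\frac{\ell^2}{r^2}\right]R_\ell=0, \tag{4}
$$

and are normalized by $R_\ell\simeq\sqrt{2/\pi\kappa r}\,\cos(\kappa r+\gamma_\ell)$. The emission is governed by the overlaps

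$$
A_\ell=\lim_{\tau\to0^+}\int_0^\infty R_\ell(r)f(r)J_{\ell-1}(Qr)\,e^{-\tau r}\,r\,dr. \tag{5}
$$

The factor $e^{-\tau r}$ is understood in all oscillatory integrals below.

### B. Analytic Results

**1. Below threshold there is no emission, at any Raman coupling.** Let $u<u_*$, and let $\cos\vartheta>0$ be the spin polarization of the uniform fluid. Consider a defect moving along $x$ with velocity $v$ relative to the fluid, and put

$$
\Delta=\frac{\delta-Qu}{\cos\vartheta}-Qv\cos\vartheta-\frac{v^2}{2}.
$$

If

$$
\Delta>0\quad\text{and}\quad v^2<\frac{G\Delta}{\Delta+\frac12Q^2\sin^2\vartheta}, \tag{6}
$$

then no Bogoliubov wave is stationary in the frame of the defect, so its steady motion cannot radiate. In particular, a vortex carried by the flow ($v=0$) cannot radiate for any $u<u_*$. This is an explicit form of the Landau argument [4–6], proved in Appendix A.

**2. Above threshold the vortex feels a force toward $-x$.** To order $\Omega^2$, the number of rotons emitted per unit time, line length and angle is

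$$
\frac{d\dot N}{d\theta}=2\pi n_0w^2|\mathcal A(\theta)|^2,\qquad
\mathcal A=\sum_\ell(-i)^{\ell-1}e^{i\gamma_\ell}A_\ell\,e^{i\ell\theta}. \tag{7}
$$

The $x$ component of the force per unit length is $-2\pi n_0v_F$, and the vortex drifts across the flow at the speed

$$
v_F=w^2\int_0^{2\pi}(Q+\kappa\cos\theta)\,|\mathcal A|^2\,d\theta\;\ge\;2\pi w^2(Q-\kappa)\sum_\ell A_\ell^2 . \tag{8}
$$

The direction of the force does not depend on the sign of the circulation. See Appendix B.

**3. The friction never vanishes.** For every $\xi>0$ and every $0<\kappa<Q$, the overlap $A_{-\ell}$ is nonzero for all sufficiently large $\ell$. Hence

$$
v_F>0\qquad\text{for all}\quad u_*<u<u_*+Q/2. \tag{9}
$$

This is our central result. It is proved in Appendix C for the exact solution of Eq. (3). It also constrains the full nonlinear equations. In this window, no family of exact steady vortices of Eq. (1) with the usual wave-free far field converges to $U$ as $\Omega\to0$. Appendix D gives the precise statement and its proof.

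**4. For thin cores the friction is nearly universal.** As $Q\xi\to0$, every $A_\ell$ has a closed form (Appendix E). One of them is simply $A_{-1}=2/Q^2$. Therefore

$$
v_F\ge v_0\left(1-\frac{\kappa}{Q}\right),\qquad v_0=\pi\left(\frac{\Omega}{4E_R}\right)^2v_R . \tag{10}
$$

The friction does not grow continuously from zero. Just above threshold,

$$
v_F=v_0(1+\chi),\qquad 0\le\chi\le\frac{\coth(\pi/2)}{\pi}<0.35 . \tag{11}
$$

The interaction strength enters only through $\chi$, which is periodic in $\ln(\kappa\xi)$ and $\ln(Q\xi)$. The limit of weak coupling is taken first, so Eq. (11) does not resolve a range $|\epsilon|=O(\Omega^2)$ around the threshold.

### C. Ring Dynamics

Consider a coaxial ring with radius $R\gg\xi,\,1/\kappa$. Each element radiates like a straight line. The impulse of the ring is $P=\pm2\pi^2n_0R^2$, with the upper sign when its central flow points to the right. Momentum balance gives $\dot P=-2\pi R\cdot2\pi n_0v_F$, so

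$$
\dot R=\mp\,v_F . \tag{12}
$$

In a flow above threshold, a right-pointing ring therefore shrinks to microscopic size in a time of about $R/v_F$. A left-pointing ring grows at the same rate. Below threshold both keep their radius.

The ring also propels itself, with velocity $v\simeq\pm[\ln(8R/\xi)-0.615]/2R$ [16]. This replaces $\epsilon$ by $Q(u+v)+v^2/2-\delta$, so a shrinking ring moves further above threshold. Near threshold each roton removes the momentum $Q$. A collapse then converts about $2\pi^2n_0R^2/Q$ atoms, independently of $\Omega$.

### D. Interpretation of Results

A compression wave pushes the fluid in the direction in which it travels. The flow in the left-moving shock has $u<0$, which takes a vortex away from threshold at any amplitude. The flow in the right-moving shock has $u>0$, and it switches on the friction once $u>u_*$. Equation (12) then gives both outcomes reported in Ref. [2], collapse and expulsion, and assigns each to a ring orientation.

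The emitted atoms beat against the condensate with wave number near $Q$. We read the short-wavelength oscillations that accompany annihilation in Ref. [2] as this signal. The uniform flow itself need not be unstable. At weak coupling, a roton and a phonon of opposite momenta $\pm K$ cost at least $(K-Q)^2/2+K^2/2-\epsilon\ge Q^2/4-\epsilon$. Thus there is no modulational instability for $\kappa<Q/\sqrt2$, although the friction is already active.

The following comparisons with the experiment are estimates. Its parameters are $\Omega=1.5E_R$, $\delta=0.54E_R$, $\mu\approx55$ nK and $v_R\approx5.8$ mm/s, with axial sound speed $c_0\approx1.6$ mm/s. They give $u_*\approx0.79$ mm/s.

*Onset.* In a Thomas-Fermi cigar the Riemann invariants are $u\pm4c$, where the local sound speed $c$ scales as $\sqrt\mu$. Model the initial state as a bulge at rest in equilibrium with the potential $U_b$, so that its peak sound speed is $c_b=c_0\sqrt{1+|U_b|/\mu}$. After release, the crests flow at $u=\pm2(c_b-c_0)$. The right crest exceeds $u_*$ when

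$$
\frac{|U_b|}{\mu}>\left(1+\frac{u_*}{2c_0}\right)^2-1\approx0.55, \tag{13}
$$

that is, for $|U_b|\gtrsim30$ nK. The experiment found no discernible effect of SOC at 30 nK, and a clear asymmetry at 60 and 90 nK. The crest flows of the two deeper pulses are about 1.4 and 2.0 mm/s. Both lie above $u_*$, and below the 2.7 mm/s at which the effective mass changes sign.

*Survival on the left.* In the undisturbed fluid $\cos\vartheta\approx0.945$. At the experimental coupling, Eq. (6) then forbids emission by any left-moving defect up to 0.9 of the bulk sound speed.

*Rate.* The experimental cores are not thin, so $v_0$ overestimates the friction. Appendix E gives a lower bound at threshold for any core size. With an approximate profile and the crest value $G\approx E_R/2$, it is about $0.07\ \mu$m/ms. The cloud radius is about $2\ \mu$m, and the shock takes several milliseconds to pass a ring. The friction is therefore large enough to change ring radii substantially.

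## II. Discussion

A Raman-coupled condensate exerts a friction on its own vortices at zero temperature, in one direction only. The detuning sets the threshold and the Raman intensity sets the strength. The mechanism could be tested without shocks, by sweeping the detuning through $\delta=Qu$ in a condensate containing a vortex. The vortex should start to drift across the beams and to emit minority atoms.

Result 1 holds at any coupling. The rate in Result 2 is leading-order perturbation theory, and Result 3 is a theorem about that rate and about exact steady states. The experiment has $\Omega/4E_R=0.375$ and narrow confinement, so a quantitative comparison needs numerical work that we have not done. The instability proposed in Ref. [2] may also act in the fastest parts of the flow. We have not treated the filling of the core through bound states of $h$, or bending modes of the rings. A macroscopic effective viscosity further depends on the statistics of the vortices, and Eq. (8) supplies the microscopic input for such a calculation.

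## Appendix A: Excitations Below Threshold

Work in the rest frame of the fluid, where the detuning is $\delta'=\delta-Qu>0$. Removing the phases $e^{\pm iQx/2}$ from the two components gives, up to a constant,

$$
H=\tfrac12p^2+\tfrac12(Qp_x-\delta')\sigma_z+w\sigma_x .
$$

Let the condensate occupy the lower band at $p_x=p_0$, where the band gap is $2D$. Then $2D\cos\vartheta=\delta'-Qp_0$. Zero current requires $p_0=-\frac12Q\cos\vartheta$, so

$$
2D=\delta'/\cos\vartheta+Q^2/2 .
$$

Expand in the two spinors at $p_0$, with amplitudes $1+a$ and $b$. The second variation of the energy in the frame of the defect is

$$
\sum_{\mathbf q}\left[\left(\tfrac12q^2-vq_x\right)|a_{\mathbf q}|^2+B|b_{\mathbf q}|^2+Qq_x\sin\vartheta\,\mathrm{Re}\,(b_{\mathbf q}^*a_{\mathbf q})\right]+2G\!\int(\mathrm{Re}\,a)^2,
$$

where

$$
B=\tfrac12q^2+2D-(Q\cos\vartheta+v)q_x\;\ge\;\Delta+\tfrac12Q^2\sin^2\vartheta .
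$$

Minimize over $b$, and write $a=a_1+ia_2$ and $\beta=\Delta/(\Delta+\frac12Q^2\sin^2\vartheta)$. The form is bounded below by

$$
\int\left[\tfrac12\beta|\nabla a|^2+2Ga_1^2-2v\,a_1\partial_xa_2\right].
$$

Since $\frac12\beta(\partial_xa_2)^2+2Ga_1^2\ge2\sqrt{\beta G}\,|a_1\partial_xa_2|$, this is strictly positive for every $\mathbf q\ne0$ when $v^2<\beta G$. A stationary wave would be a null vector of the form, so none exists.

## Appendix B: Emission Rate and Force

To first order in $w$ we have $\psi_\uparrow=U$ and $\psi_\downarrow=wW$, with

$$
(h-\epsilon)W=-e^{-iQx}U .
$$

The source does not decay, so we first remove the wave that it forces. For any function $a$, define

$$
\Lambda=\frac{Q^2-\kappa^2}{2},\qquad Z=\frac{a}{\Lambda}-\frac{iQ\,\partial_xa}{\Lambda^2},\qquad S=hZ+\frac{Q^2\partial_x^2a}{\Lambda^2}. \tag{B1}
$$

Direct substitution gives

$$
(h-\epsilon)\,e^{-iQx}Z=e^{-iQx}(a+S). \tag{B2}
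$$

For $a=U$ we have $S=O(r^{-2})$. Thus $X=W+e^{-iQx}Z$ solves $(h-\epsilon)X=e^{-iQx}S$, which has a short-range source. Switching on the coupling slowly selects the outgoing solution, whose far-field amplitude is square integrable in $\theta$ [17].

The outgoing radial Green's function is $i\pi R_\ell(r_<)R^+_\ell(r_>)$, where $R_\ell^+\simeq\sqrt{2/\pi\kappa r}\,e^{i(\kappa r+\gamma_\ell)}$. The overlap that it requires is

$$
\int R_\ell\,e^{-i\ell\theta}\,e^{-iQx}S\,d^2r=-2\pi(-i)^{\ell-1}A_\ell . \tag{B3}
$$

To obtain this, insert Eq. (B2) with the factor $e^{-\tau r}$. After integration by parts, the term containing $h-\epsilon$ is $\tau$ times integrals that oscillate as $e^{i(\pm Q\pm\kappa)r}$. It therefore vanishes as $\tau\to0$. The other term follows from $e^{-iQx}=\sum_j(-i)^jJ_j(Qr)e^{ij\theta}$.

The far field is then $X\simeq-i\pi\sqrt{2/\pi\kappa r}\,e^{i\kappa r}\mathcal A(\theta)$. The radial flux $n_0w^2\kappa r|X|^2$ is Eq. (7).

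Equation (1) is translation invariant when written for $\psi_\uparrow$ and $e^{iQx}\psi_\downarrow$. The conserved momentum is therefore the kinetic momentum plus $Q\hat{\mathbf x}$ for each $\downarrow$ atom. Surround the vortex by a large comoving cylinder. In steady motion no net momentum crosses it. At order $w^2$ two contributions remain:

- The rotons carry out the momentum $\int(Q\hat{\mathbf x}+\kappa\hat{\mathbf r})\,d\dot N$.
- The condensate supplies the Magnus term. It has magnitude $2\pi n_0|\mathbf V|$ and is perpendicular to $\mathbf V$, the velocity of the vortex relative to the total mass flow.

The inflow that replaces the converted atoms is $O(w^2/r)$ and carries no net momentum at this order. Interference between the forced and outgoing waves oscillates with the radius of the cylinder and averages to zero. The $x$ component of the balance gives Eq. (8). The other component gives an $O(w^2)$ drift along $x$, which does not change the radius of a ring.

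## Appendix C: Strict Positivity of the Friction

Set $\xi=1$ and fix $0<\kappa<Q$. For $\ell>0$ write $R_{-\ell}=C_\ell\,r^\ell y_\ell(r)$, with $y_\ell(0)=1$ and $C_\ell\neq0$. Then $A_{-\ell}=(-1)^{\ell+1}C_\ell T_\ell$, where

$$
T_\ell=\int_0^\infty r^{\ell+1}y_\ell\,f\,J_{\ell+1}(Qr)\,dr .
$$

We prove that, as $\ell\to\infty$,

$$
T_\ell=\ell!\left(\frac2Q\right)^{\ell+1}\sqrt{\frac{\ell}{\pi(Q^2-\kappa^2)}}\;[1+o(1)] . \tag{C1}
$$

This implies Eq. (9). The overlap is exponentially small compared with its integrand, so we extract it by deforming the contour.

Choose $\alpha\in(\pi/4,\pi/2)$ such that $Q_1=Q|\cos2\alpha|^{1/2}>\kappa$. Also fix $\kappa_1\in(\kappa,Q_1)$ and $\alpha_0\in(\alpha,\pi/2)$.

**Continuation of the profile.** The function $z=r^{1/2}(f-1)$ satisfies

$$
z''-2z=F(r,z)\equiv r^{-3/2}+\tfrac34zr^{-2}+3z^2r^{-1/2}+z^3r^{-1}.
$$

On the real axis $f-1=O(r^{-2})$ [18]. Hence, for $r\ge r_0$,

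$$
z(r)=Ce^{-\sqrt2(r-r_0)}-2^{-3/2}\left[\int_{r_0}^re^{-\sqrt2(r-t)}F\,dt+\int_r^{r+\infty}e^{-\sqrt2(t-r)}F\,dt\right],
$$

with $C=O(r_0^{-3/2})$.

Read this equation on the sector $\Sigma=\{r_0+se^{i\beta}:s\ge0,\ |\beta|\le\alpha_0\}$, using a straight path in the first integral and a horizontal one in the second. The absolute integrals of the kernels are at most $1/\cos\alpha_0$. For $|z|\le1$, both $F$ and $\partial_zF$ are $O(r_0^{-1/2})$ on $\Sigma$. For large $r_0$ the right side is therefore a contraction on analytic functions with $|z|\le1$.

The same contraction acts on the real half-line, so its fixed point extends the real solution. Thus $f$ is analytic on $\Sigma$, with $|f-1|\le|r|^{-1/2}$. In particular $q(r)=\kappa^2+1-f^2$ tends to $\kappa^2$ there.

**Deformation of the contour.** Let $\mathcal C$ run along the real axis from $0$ to $r_0$, then straight to $\rho e^{i\alpha}$, and then along the ray $se^{i\alpha}$ with $s\ge\rho$. Take $\rho$ large enough that the last two pieces lie in $\Sigma$, that $|r|$ increases along $\mathcal C$ at a rate bounded below, and that $|q|\le\kappa_1^2$ on the ray.

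On the real axis $J_{\ell+1}=\mathrm{Re}\,H^{(1)}_{\ell+1}$, and

$$
r^{\ell+1}H^{(1)}_{\ell+1}(Qr)=\frac{\ell!}{\pi i}\left(\frac2Q\right)^{\ell+1}k_\ell(-iQr),\qquad
k_\ell(z)=\frac{2}{\ell!}\left(\frac z2\right)^{\ell+1}K_{\ell+1}(z).
$$

At fixed $\ell$, Gronwall's inequality bounds solutions of Eq. (4) on $\Sigma$ by a constant times $e^{\kappa|\mathrm{Im}\,r|+\eta|r|}$, for any $\eta>0$. The Hankel function is $O(e^{-Q\,\mathrm{Im}\,r})$. With the factor $e^{-\tau r}$, the arc at infinity therefore contributes nothing. On $\mathcal C$ we may then set $\tau=0$:

$$
T_\ell=\frac{\ell!}{\pi}\left(\frac2Q\right)^{\ell+1}\mathrm{Im}\int_{\mathcal C}y_\ell\,f\,k_\ell(-iQr)\,dr . \tag{C2}
$$

**Uniform bounds.** Equation (4) is equivalent to

$$
y_\ell'(r)=-\int_0^r(t/r)^{2\ell+1}q(t)\,y_\ell(t)\,dt, \tag{C3}
$$

with the integral taken along $\mathcal C$. On the two finite pieces this gives $y_\ell=1+O(1/\ell)$ and $y_\ell'=O(1/\ell)$. The series for $K_{\ell+1}$ shows that $k_\ell\to1$ uniformly there. These pieces contribute $O(1)$ to the integral in Eq. (C2).

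On the ray, for large $\ell$, integrating Eq. (C3) gives

$$
|y_\ell(se^{i\alpha})|\le2+\kappa_1^2\int_\rho^sds'\int_\rho^{s'}(t/s')^{2\ell+1}|y_\ell(te^{i\alpha})|\,dt .
$$

Iteration yields $|y_\ell|\le2Y_\ell(\kappa_1s)$, where $Y_\ell(\sigma)=\ell!\,(2/\sigma)^\ell I_\ell(\sigma)$. For $\mathrm{Re}\,z^2>0$ and $\mathrm{Re}\,z>0$ we have [19]

$$
k_\ell(z)=\frac1{\ell!}\int_0^\infty t^\ell e^{-t}e^{-z^2/4t}\,dt . \tag{C4}
$$

Hence $|k_\ell(-iQr)|\le k_\ell(Q_1s)$ on the ray.

We combine these bounds using three properties of $Y_\ell$:

- The Wronskian $I_\ell K_{\ell+1}+I_{\ell+1}K_\ell=1/\sigma$ gives $Y_\ell(\sigma)k_\ell(\sigma)=\sigma I_\ell K_{\ell+1}\le1$.
- $Y_\ell(\sigma)$ is the average of $e^{\sigma t}$ over $[-1,1]$ with weight $(1-t^2)^{\ell-1/2}$. Jensen's inequality gives $Y_\ell(\kappa_1s)\le Y_\ell(Q_1s)^{\kappa_1/Q_1}$.
- Comparing power series term by term gives $Y_1(\zeta)\le Y_\ell(\sqrt\ell\,\zeta)\le e^{\zeta^2/4}$.

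With $s=\sqrt\ell\,\zeta$, it follows that

$$
|y_\ell\,k_\ell|\le2\,Y_1(Q_1\zeta)^{-(1-\kappa_1/Q_1)} . \tag{C5}
$$

This bound is independent of $\ell$ and decays exponentially in $\zeta$.

**The limit.** Put $r=\sqrt\ell\,\zeta e^{i\alpha}$ and fix $\zeta>0$. Then $f\to1$. The weight in Eq. (C4) concentrates at $t/\ell=1$, so $k_\ell\to\exp(Q^2e^{2i\alpha}\zeta^2/4)$.

On bounded intervals of $\zeta$ the functions $y_\ell$ are uniformly bounded, and by Eq. (C3) they are uniformly Lipschitz in $\zeta$. The weight in Eq. (C3) concentrates at $t/r=1$ and has total mass $r/(2\ell+2)$. Therefore

$$
\frac{dy_\ell}{d\zeta}=-\tfrac12\kappa^2e^{2i\alpha}\zeta\,y_\ell+o(1),
$$

and $y_\ell\to\exp(-\kappa^2e^{2i\alpha}\zeta^2/4)$. Dominated convergence with Eq. (C5) gives

$$
\frac1{\sqrt\ell}\int_{\mathcal C}y_\ell fk_\ell\,dr\;\longrightarrow\;e^{i\alpha}\int_0^\infty e^{(Q^2-\kappa^2)e^{2i\alpha}\zeta^2/4}\,d\zeta=i\sqrt{\frac{\pi}{Q^2-\kappa^2}} .
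$$

Inserting this in Eq. (C2) proves Eq. (C1). ∎

## Appendix D: Absence of Steady Vortices

Fix $G$ and a velocity $u$ with $0<\kappa<Q$. Suppose that Eq. (1) has exact two-dimensional solutions for nonzero couplings $w_j\to0$. Each is stationary in a frame of velocity $u_j\to u$, up to an overall phase $e^{-i\mu_jt}$ with $\mu_j\to0$. In that frame write $\psi_\uparrow=e^{ik_jx}a_j$, with $k_j\to0$. We show that the following conditions cannot all hold:

1. *Convergence to the vortex.* $a_j\to U$ locally in $C^3$, and $\psi_\downarrow\to0$ locally uniformly.
2. *The usual vortex far field.* Uniformly in $j$, the function $a_j$ is bounded, $\nabla a_j=O(r^{-1})$, and $n_j-1$, $\nabla\nabla a_j$ and $\nabla\nabla\nabla a_j$ are $O(r^{-2})$.
3. *No cylindrical wave.* For each $j$, $\psi_\downarrow=\beta_je^{i(k_j-Q)x}a_j+O(r^{-1})$, where $\beta_j$ is the mixing amplitude of the uniform state.

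Put $h_j=-\frac12\nabla^2+G(n_j-1)$, $Q_j=Q-k_j$ and $\epsilon_j=Qu_j-\delta+\mu_j$. The second line of Eq. (1) reads exactly

$$
(h_j-\epsilon_j)\psi_\downarrow=-w_je^{-iQ_jx}a_j .
$$

Define $\Lambda_j$, $Z_j$ and $S_j$ by Eq. (B1) with these quantities. The uniform state has $\beta_j=-w_j/\Lambda_j$. By Eq. (B2) and condition 3, the function $X_j=\psi_\downarrow/w_j+e^{-iQ_jx}Z_j$ obeys

$$
(h_j-\epsilon_j)X_j=e^{-iQ_jx}S_j,\qquad X_j=O(r^{-1}).
$$

Fix $\frac12<\sigma<1$, and let $L^2_{\pm\sigma}$ be the spaces with norms $\|(1+r)^{\pm\sigma}\,\cdot\,\|_2$. Conditions 1 and 2 give $e^{-iQ_jx}S_j\to e^{-iQx}S$ in $L^2_\sigma$. They also show that the potential of $h_j$ converges to that of $h$, uniformly after multiplication by $(1+r)^{2\sigma}$.

We use two standard facts. The outgoing free resolvent and its gradient map $L^2_\sigma$ to $L^2_{-\sigma}$, continuously in the energy $\epsilon>0$ [17]. The operator $h$ has no positive eigenvalues [20], so its Lippmann-Schwinger operator is invertible on $L^2_{-\sigma}$ [17]. It follows that for each $\ell$ there are solutions of $(h_j-\epsilon_j)\varphi_j=0$ that converge in $L^2_{-\sigma}$ to $R_\ell e^{i\ell\theta}$, with $\nabla\varphi_j\in L^2_{-\sigma}$.

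Multiply the equation for $X_j$ by $\varphi_j^*$ and by a smooth cutoff at radius $L$, and integrate by parts. Since $X_j=O(r^{-1})$, the terms with derivatives of the cutoff are $O(L^{\sigma-1})$ and vanish as $L\to\infty$. Hence

$$
\int\varphi_j^*\,e^{-iQ_jx}S_j\,d^2r=0 .
$$

Letting $j\to\infty$ and using Eq. (B3) gives $A_\ell=0$ for every $\ell$. This contradicts Appendix C. ∎

## Appendix E: Closed Forms

**Thin cores.** For $r\gg\xi$ we have $(1-f^2)/\xi^2\to1/r^2$. This inverse-square tail is known to produce geometric ladders of bound states [21–23]. Here it makes the scattering states explicit. As $\xi\to0$, we have $f\to1$ and, for $\ell\ne0$, $R_\ell\to J_\nu(\kappa r)$ with $\nu=\sqrt{\ell^2-1}$. For $\ell=\pm1$ no logarithmic solution appears, because the regular zero-energy solution is $f$ itself, which is bounded.

With $p=|\ell-1|$, the Weber-Schafheitlin integral [19] gives, up to a sign,

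$$
A_\ell=\frac{2}{Q^2}\left(\frac\kappa Q\right)^{\nu}\frac{\Gamma\!\left(1+\frac{p+\nu}2\right)}{\Gamma(1+\nu)\,\Gamma\!\left(\frac{p-\nu}2\right)}\;{}_2F_1\!\left(1+\tfrac{p+\nu}2,\,1+\tfrac{\nu-p}2;\,1+\nu;\,\tfrac{\kappa^2}{Q^2}\right). \tag{E1}
$$

Thus $A_1=0$ and $A_{-1}=2/Q^2$, which gives Eq. (10). The channels with $|\ell|\ge2$ vanish at threshold.

For $\ell=0$ the order is imaginary. Matching to the zero-energy solution, which oscillates in $\ln(r/\xi)$, gives

$$
R_0=\frac{\mathrm{Re}\left[e^{i\phi}J_i(\kappa r)\right]}{\sqrt{\cos^2\phi+\sinh^2(\pi/2)}},\qquad\phi=-\ln(\kappa\xi)+\text{const}.
$$

Apply Eq. (E1) to $J_i$, with $p=1$ and $\nu=i$. Use $|\Gamma(1+i)|^2=\pi/\sinh\pi$ and $|\Gamma(\frac{3+i}2)/\Gamma(\frac{1-i}2)|^2=\frac12$. As $\kappa/Q\to0$ we find $A_0^2=4\chi/Q^4$, where

$$
\chi=\frac{\sinh\pi}{2\pi}\,\frac{\cos^2\phi'}{\cos^2\phi+\sinh^2(\pi/2)},\qquad\phi'=-\ln(Q\xi)+\text{const}.
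$$

This gives Eq. (11).

**Any core, at threshold.** Write $R_{\pm1}=fy$. Since $hU=0$, Eq. (4) becomes $(rf^2y')'+\kappa^2rf^2y=0$. Integration by parts and $J_0(x)+J_2(x)=2J_1(x)/x$ give

$$
A_1=-\frac{Q}{Q^2-\kappa^2}\int_0^\infty(f^2)'\,y\,J_1(Qr)\,r\,dr,\qquad
A_1+A_{-1}=\frac2{Q^2}\int_0^\infty(f^2y)'J_0(Qr)\,dr .
$$

As $\kappa\to0$, we have $y\simeq J_0(\kappa r)\to1$. Define $M(Q)=\int_0^\infty(f^2)'J_0(Qr)\,dr$. Then $A_1\to M'/Q$ and $A_{-1}\to2M/Q^2-M'/Q$. Keeping only these two channels in Eq. (8) gives the threshold bound

$$
v_F\ge\frac{v_0}{4}\left[(QM')^2+(2M-QM')^2\right]. \tag{E2}
$$

For the estimate in the main text we use the standard approximation $f^2\approx r^2/(r^2+b^2)$ with $b=\sqrt2\,\xi$. It gives $M=Qb\,K_1(Qb)$ and $QM'=-(Qb)^2K_0(Qb)$. At $G=E_R/2$ we have $Qb=4$, and the right side of Eq. (E2) is $0.027\,v_0$. For $\Omega=1.5E_R$ this is $0.07\ \mu$m/ms.
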